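# Rabin Games under Strong Transition Fairness in Deterministic Time $k!\cdot\mathrm{poly}(n,k)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two-player games with $n$ vertices and $k$ Rabin pairs in which the environment must be strongly fair on a given set of live edges. Banerjee, Majumdar, Mallik, Schmuck and Soudjani characterized the winning region by a nested fixpoint formula and evaluated it in $O(n^{k+2}k!)$ symbolic steps. We compute this region, and a memoryless winning strategy, deterministically in time $k!\cdot(nk)^{O(1)}$.

To our knowledge, no deterministic bound of this form was known even without live edges. Universal trees multiply $k!$ by a quasi-polynomial factor, and the recent polynomial algorithms for parity games give a large power of $k!$. Our bound also holds for deciding Streett games and for almost sure winning in stochastic Rabin games.

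## 1 Introduction

Reactive synthesis for $\omega$-regular specifications reduces to solving Rabin games on finite graphs. Often a specification can be met only if the environment is fair. Under *strong transition fairness*, some environment edges are live, and the environment cannot neglect a live edge forever while returning to its source. Banerjee et al. [2] call the resulting games *fair adversarial*. They adapted the fixpoint formula of Piterman and Pnueli [15] to these games and obtained a bound of $O(n^{k+2}k!)$ symbolic steps for any number of live edges.

Two later developments improve the dependence on $n$ for ordinary Rabin games. The first is the theory of universal trees, which followed the work of Calude et al. [4]. Majumdar, Sağlam and Thejaswini [13] used it to obtain a fixed-parameter algorithm whose dependence on $k$ is $(k!)^{1+o(1)}$. Hausmann, Jurdziński and Piterman [10] apply it to Streett and Emerson–Lei games. The method multiplies $k!$ by roughly $\binom{k+\log n}{\log n}$. This factor is $n^{\Theta(\log n)}$ when $n$ and $k$ are polynomially related, and universal trees cannot be much smaller [8].

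The second is OpenAI's recursive price search [14], which solves parity games in polynomial time; see Fearnley [9] and Comin [7]. The standard parity game of a Rabin game has about $n\cdot k!$ vertices. The bounds in [7] therefore give about $(k!)^{40}$ times a polynomial.

In this paper we obtain a single factor $k!$ and a polynomial together:
$$O(n^{k+2}\,k!)\quad\longrightarrow\quad k!\cdot(nk)^{O(1)}.$$
Under the Exponential Time Hypothesis, $k!$ cannot be replaced by $2^{o(k\log k)}$ [4, 5].

The formula of [2] is a tree of fixpoints with $k!$ leaves, and we evaluate it in time linear in the number of leaves. Jha and Chalasani [11] studied black-box evaluation when the tree is a path. Our algorithm builds on the price search as presented in [7]. The recursion, the median of earlier proposals, the lending of capital to subcalls, and the analysis by thresholds come from [14]. Averaging over thresholds comes from [7]. We prove the versions that we need. Three changes make the dependence on the tree linear.

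**(I)** A certificate for the environment involves all $k!$ leaves and is too large to learn in polynomially many rounds. We make the search asymmetric, so that the environment's side learns only which vertices matter. One integer parameter selects the leaves.

**(II)** A certificate for the system involves at most $n$ leaves, but the search compares three of them at a time. We avoid enumerating triples by separating each comparison from the choice of a leaf below the branching point.

**(III)** Each round needs prices for all leaves. We compute them from the root downwards, with one flow problem per node.

The result is theoretical. The polynomial has very large degree, and the space is also $k!\cdot(nk)^{O(1)}$. The algorithm accesses the graph only through the predecessor operators of [2], but it stores numbers for individual vertices, so it is not purely set-based. Our time bound includes all of this work.

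## 2 Preliminaries

**Notation:** We write $[a;b]=\{a,\dots,b\}$. Vectors of equal length are compared lexicographically. The prefix of length $j$ of $s$ is $s|_j$, and $\mathbf 1_j=(0,\dots,0,1)$ has length $j$. For vectors of possibly different lengths, $s\succ s'$ means $s|_j>s'|_j$, where $j$ is the smaller length.

### 2.1 Fair Adversarial Games

A game graph has vertices $V=V_0\uplus V_1$, with $|V|=n$, and edges $E$. Every vertex has a successor, and Player $i$ moves at $V_i$. A set $E^\ell\subseteq E\cap(V_1\times V)$ of edges is *live*. A play is *fair* if it takes infinitely often every live edge whose source it visits infinitely often.

Given Rabin pairs $\langle G_1,R_1\rangle,\dots,\langle G_k,R_k\rangle$, Player 0 wins a play if it is unfair or satisfies $\bigvee_i(\Diamond\Box\overline{R_i}\wedge\Box\Diamond G_i)$. Her winning region is $\mathcal W$.

### 2.2 Symbolic Computations over Game Graphs

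The predecessor operators are
$$\mathrm{Cpre}(X)=\{v\in V_0\mid E(v)\cap X\ne\emptyset\}\cup\{v\in V_1\mid E(v)\subseteq X\},$$
$$\mathrm{Apre}(Y,X)=\mathrm{Cpre}(X)\cup\{v\in V_1\mid E(v)\subseteq Y,\ E^\ell(v)\cap X\neq\emptyset\}.$$

**Theorem 2.1** ([2, Section 3]). *Let $p_0=0$ and $G_0=R_0=\emptyset$. Then*
$$\mathcal W=\nu Y_{p_0}.\mu X_{p_0}.\bigcup_{p_1}\nu Y_{p_1}.\mu X_{p_1}.\cdots\bigcup_{p_k}\nu Y_{p_k}.\mu X_{p_k}.\ \bigcup_{j=0}^k\mathcal C_{p_j},\tag{1}$$
*where $p_j$ ranges over $[1;k]\setminus\{p_1,\dots,p_{j-1}\}$ and*
$$\mathcal C_{p_j}=\Big(\bigcap_{i\le j}\overline{R_{p_i}}\Big)\cap\Big[\big(G_{p_j}\cap\mathrm{Cpre}(Y_{p_j})\big)\cup\mathrm{Apre}(Y_{p_j},X_{p_j})\Big].$$
*Player 0 has one memoryless strategy that wins from all of $\mathcal W$.*

## 3 Fair Adversarial Rabin Games

Our main result is the following.

**Theorem 3.1.** *The winning region of a fair adversarial Rabin game with $n$ vertices and $k$ pairs, and a memoryless winning strategy for Player 0, can be computed deterministically in time $k!\cdot(nk)^{O(1)}$.*

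For $E^\ell=\emptyset$, this gives both winning regions of ordinary Rabin and Streett games.

### 3.1 Tree Formulas

Consider a rooted ordered tree with $L$ leaves, all at depth $h$, and at most $\Delta$ children per node. Write $\lambda_i$ for the ancestor of a leaf $\lambda$ at depth $i$. Let $\iota(c)\in[0;\Delta-1]$ be the position of a node $c$ among its siblings.

Every leaf has a monotone *body* $f_\lambda\colon(2^V)^{2h}\to2^V$. For an inner node $t$ at depth $i-1$, and for a leaf $\lambda$, put
$$\Phi_t=\nu Y_i.\mu X_i.\bigcup_{c\text{ child of }t}\Phi_c,\qquad \Phi_\lambda=f_\lambda(Y_1,X_1,\dots,Y_h,X_h).$$
The value of this *tree formula* is the value $Z^*$ of its root.

The formula is *stable* if all children of a node agree at its least fixpoint. Precisely, take any inner node at depth $i-1$ and any values of $Y_1,X_1,\dots,Y_i$, and let $X^*=\mu X_i.\bigcup_c\Phi_c$. Then every child $c$ must have $\Phi_c=X^*$ at $X_i=X^*$.

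**Lemma 3.2.** *Formula (1) is a stable tree formula with $L=k!$, $h=k+1$ and $\Delta=k$.*

This is proved in Appendix A.1. Theorem 3.1 then follows from a result about arbitrary bodies.

**Theorem 3.3.** *A stable tree formula can be evaluated deterministically with $L\cdot(nh\Delta)^{O(1)}$ body evaluations and $L\cdot(nh\Delta)^{O(1)}$ further time.*

*Proof of Theorem 3.1.* A body of (1) takes $O(k)$ symbolic steps, or $O(kn^2)$ time. So Theorem 3.3 computes $\mathcal W$ within the bound. To find a strategy, go through the vertices of $V_0$. At each, retain a single outgoing edge for which $\mathcal W$ stays the same. Such an edge exists by Theorem 2.1. This takes at most $|E|$ further runs. ∎

### 3.2 The Algorithm

Add a new root with unused variables, and let $t_*$ be its only child. This preserves stability and $Z^*$. From now on $h$ includes the new level.

**Parameters:** Put
$$q=5/8,\qquad \eta=2^{-20},\qquad \kappa=10^{-4}\eta,\qquad r=10^{13}.$$
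Let $D$ be the least odd positive integer with $(25/24)^D>n^2$. For a number $r_0$ fixed below, put
$$T=r_0(1+r+\dots+r^{D-1}),\quad P=3n^3DT,\quad M=TnhL\Delta+1,\quad K=M\Delta.$$

**Prices:** A *slot* is a pair $(\lambda,v)$ of a leaf and a vertex. A *price* $y$ assigns an integer $y(t,v)$ to every non-root node $t$ and vertex $v$. We write $y[t,v]$ for the vector of these entries along the path to $t$. It is empty at the root.

Given a list of prices, take at each slot the $j$th smallest vector $y[\lambda,v]$. The result is again a price, because taking prefixes commutes with lexicographic order statistics.

**Queries:** For a price $x$ and a slot $(\lambda,v)$, define
$$\widehat X_i=\{u\mid x[c,u]\ge x[\lambda_j,v]+K\mathbf 1_j\text{ for some }j\in[1;i]\text{ and child }c\text{ of }\lambda_{j-1}\},$$
$$\widehat Y_i=\widehat X_{i-1}\cup\{u\mid x[\lambda_{i-1},u]\ge x[\lambda_{i-1},v]\}.$$
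The slot is *positive at $x$* if $v\in f_\lambda(\widehat Y_1,\widehat X_1,\dots,\widehat Y_h,\widehat X_h)$.

**Traders:** A *bid* $\beta=(t,v,\delta)$ consists of a non-root node, a vertex, and an offset $\delta\in[-P;P]$. Its *length* $\ell$ is the depth of $t$. Its *value* at a price $y$ is $\delta K\mathbf 1_\ell-y[t,v]$. There are three kinds of traders.

- A *seller* is a pair $(\theta,v)\in[1;M]\times V$.
- A *buyer* is a tuple $(\beta_1,\beta_2,\beta_3,i)$ of three bids and an index $i\in[0;D]$. The parents of its three nodes must lie on one branch of the tree. We call $1,2,3$ its *options*.
- An *account* is a pair $(e,a)$ of a buyer and an option $a\in\{1,2\}$ whose bid is a longest bid of $e$. A *scout* consists of an account and a leaf at or below the node of that bid.

Every option $a\in\{1,2\}$ of every buyer $e$ uses an account. Let $\ell$ be the length of its bid. Replace each longer bid $(t,v,\delta)$ of $e$ by $(t',v,0)$, where $t'$ is the ancestor of $t$ at depth $\ell$. If $e'$ is the resulting buyer, the option uses the account $(e',a)$.

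Let $\mathcal E$ be the set of traders. Its size is polynomial in $r_0$. We take for $r_0$ the least number of the form $2^jr$, with $j\ge0$, such that
$$\kappa r_0>9\ln(3|\mathcal E|).\tag{2}$$

**Payoffs:** Suppose we are given a *history* of prices $y^0,\dots,y^d$, a positive *capital* $w_e$ for every trader, a proposed price $y$, and *feedback* $z(\lambda,v)\in\{0,1\}$ for every slot.

The *portfolio* of an account is a probability distribution $\pi$ on the leaves of its scouts. Start with the distribution proportional to their capitals. Round it to a distribution with denominator $2^{\lceil\log_2(2LT)\rceil}$ at $\ell_1$-distance at most $1/T$. The account's *yield* is $\bar z=\sum_\lambda\pi(\lambda)z(\lambda,v)$, where $v$ is the vertex of its bid.

A buyer is *active* if $i\le d$. Its options then have the values of $\beta_1$ at $y$, of $\beta_2$ at $y$, and of $\beta_3$ at $y^i$. An option is *available* if the buyer is active and no other option's value is $\succ$ its own. Passing from $e$ to $e'$ above only truncates values to length $\ell$. So $a$ is available for $e$ exactly when it is available for $e'$.

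The payoffs $g_e\in[-1,1]$ are as follows.

- If $y(t_*,v)>0$, the seller $(\theta,v)$ walks down from $t_*$, always choosing the child $c$ that maximizes $y(c,v)+\theta\iota(c)$. If it reaches a leaf $\lambda$ without meeting a tie, it gets $q-z(\lambda,v)$. In all other cases it gets $q-1$.
- Options 1 and 2 of a buyer each pay $\bar z-q$, with the yield of their own account. Option 3 pays $0$. An active buyer gets the least payment of an available option, and an inactive buyer gets $0$.
- A scout with account $(e,a)$ and leaf $\lambda$ gets $z(\lambda,v)-\bar z$ if $a$ is available for $e$. Otherwise it gets $0$.

**Lemma 3.4 (Market).** *Given the history and positive dyadic capitals, one can compute a price $y$ such that, for every feedback,*
$$\sum_e w_eg_e\le\frac1T\sum_e w_e.$$
*The time is $L$ times a polynomial in $nh\Delta$ and the largest bit length of an input number. If the history entries have absolute value at most $H$, those of $y$ have absolute value $O(n\Delta(PK+H))$.*

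The proof is in Appendix A.2.

**The Search:** A call $\mathrm{Search}(y^0,\dots,y^d;w)$ has *depth* $d$. It returns a price and a positive multiplier $\rho_e$ for every trader.

If $d=D$, it returns the slotwise median of $y^1,\dots,y^D$, with $\rho\equiv1$. Otherwise it sets $\rho\equiv1$ and performs $s$ *probes*, where $s=r_0$ for $d=0$ and $s=r$ for $d>0$. A probe has four steps.

1. Compute a proposal $y$ by Lemma 3.4, using the capitals $w_e\rho_e$.
2. Call $\mathrm{Search}(y^0,\dots,y^d,y;(w_e\rho_e)_e)$, obtaining a price $x$ and multipliers $\rho'$.
3. Set $z(\lambda,v)=1$ if $x[\lambda,v]>y[\lambda,v]$, or if these are equal and the slot is positive at $x$. Otherwise set $z(\lambda,v)=0$.
4. Compute the payoffs for the data of step 1 and this feedback. Multiply each $\rho_e$ by $1+\eta g_e+\eta^2(\rho'_e-1)$.

The call returns the slotwise $(s/100)$th smallest of the $s$ prices $x$, together with $\rho$.

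The algorithm runs $\mathrm{Search}(y^0;w)$ with $y^0\equiv1$ and $w\equiv1$, which makes $T$ probes in total. From the returned price $x^*$ it outputs $\{v\mid x^*(t_*,v)\ge1\}$.

### 3.3 Proof Outline

The market prevents every trader from gaining much.

**Lemma 3.5.** *The initial call returns $\rho_e\le3|\mathcal E|$ for all $e$.*

*Proof.* We claim that a call containing $T'$ probes, including those of its subcalls, satisfies $\sum w_e\rho_e\le(1+1/T)^{T'}\sum w_e$. Consider a probe whose subcall contains $T''$ probes. By induction and Lemma 3.4, it multiplies the total capital by at most
$$1+\eta/T+\eta^2\big((1+1/T)^{T''}-1\big)\le(1+1/T)^{T''+1}.$$
The claim follows, and $(1+1/T)^T<3$. ∎

A wrong answer, however, forces a large gain.

**Proposition 3.6.** *If the output differs from $Z^*$, the initial call returns $\ln\rho_e\ge\kappa r_0/9$ for some $e$.*

The idea is as follows. Certificates for $Z^*$ and for its complement each rank their vertices by how wrong a price is. A query gives correct feedback at the top-ranked vertex. A successful subcall extends this to the top $2/5$ of a suitable distribution on vertices. A random seller is then right with probability at least $2/5$, and needs only $3/8$ to break even. A buyer selects the higher of two random vertices, so it is right with probability at least $16/25$, and needs only $5/8$. Whatever a buyer loses by not knowing the correct leaf, its scout gains. Appendices A.3 and A.4 give the proof.

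By (2), Lemma 3.5 and Proposition 3.6, the output is $Z^*$.

### 3.4 Complexity

Here "polynomial" means polynomial in $nh\Delta$.

**Number of Traders:** There are at most $hL$ non-root nodes. Once the node of a longest bid is fixed, each other node of a buyer has at most $h\Delta$ choices. So there are $(nh\Delta T)^{O(1)}$ buyers and accounts per node. Every leaf has $h$ non-root ancestors, which bounds the number of scouts. There are $Mn$ sellers. Hence $|\mathcal E|\le L(nh\Delta T)^{O(1)}$.

Since $D=O(\log(n+1))$, condition (2) gives $r_0=O(\log(nhL))$. As $L\le\Delta^h$, the number $T$ is polynomial, and $|\mathcal E|$ is $L$ times a polynomial.

**Size of the Numbers:** Payoffs are dyadic with $O(\log(LT))$ bits. Capitals and multipliers therefore have $O(T\log(LT))$ bits. The bound on prices in Lemma 3.4 is iterated at most $D$ times along a history, and order statistics create no new entries. So all bit lengths are polynomial.

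**Cost of a Probe:** Apart from its subcall, a probe uses at most $nL$ body evaluations and $L$ times a polynomial of other work. Each yield is computed once per account. This completes the proof of Theorem 3.3. ∎

**Remark 3.7.** The linear dependence on $L$ in Theorem 3.3 is optimal. If every body is $X_1\cup\dots\cup X_h$, the value is $\emptyset$. Replacing any one body by the constant $V$ changes the value to $V$. All these formulas are stable, so a deterministic algorithm must evaluate every body.

## 4 Stochastic Rabin Games

A $2\frac12$-player game also has random vertices, at which every outgoing edge has positive probability. Give these vertices to Player 1 and make their edges live. For a Rabin condition, the winning region of this fair adversarial game is the almost sure winning region of the original game [2, Section 5]. Earlier reductions use gadgets to reach an ordinary Rabin game [6].

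**Corollary 4.1.** *In a stochastic Rabin game, the almost sure winning region and a memoryless almost sure winning strategy can be computed deterministically in time $k!\cdot(nk)^{O(1)}$.*

*Proof.* Apply Theorem 3.1 to the fair adversarial game. The resulting strategy wins almost surely, because plays are fair with probability one. ∎

## 5 Conclusion

Fair adversarial, ordinary and qualitative stochastic Rabin games can be solved deterministically with polynomial work per permutation of the pairs. We leave open whether this is possible in polynomial space or with a polynomial of small degree. We also leave open the extension to generalized Rabin formulas, which contain intersections as well as unions.

## A Detailed Proofs

### A.1 Proof of Lemma 3.2

The nodes at depth $j\le k$ are the sequences $p_1\dots p_j$ without repetition. Each node at depth $k$ has one child, a leaf with body $\bigcup_j\mathcal C_{p_j}$.

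Fix a node $t=p_1\dots p_j$, the outer variables and $Y_{p_j}$. Let $X^*$ be the least fixpoint at $t$, and let $S=\bigcup_{i\le j}\mathcal C_{p_i}$, evaluated at $X_{p_j}=X^*$. Every body below $t$ contains $S$. Thus $S\subseteq\Phi_c\subseteq X^*$ for every child $c$, and it suffices to show $X^*\subseteq S$.

Let $v\in X^*$, and take a child $c$ with $v\in\Phi_c$. If $c$ is an inner node, give both its variables the value $\Phi_c$. Then $\Phi_c$ is the union of the values of its children, and we continue with a child containing $v$. We reach a body that contains $v$ and in which all variables bound below $t$ are subsets of $X^*$.

Suppose $v\in\mathcal C_{p_i}$ with $i>j$. Since $\mathrm{Apre}(X^*,X^*)=\mathrm{Cpre}(X^*)$, we get
$$v\in\bigcap_{l\le j}\overline{R_{p_l}}\cap\mathrm{Cpre}(X^*)\subseteq\mathcal C_{p_j}.$$
So $v\in S$ in all cases. ∎

### A.2 Proof of Lemma 3.4

**Scouts:** Scouts are sleeping experts, as in [3]. With an unrounded portfolio, the capital-weighted payoffs of the scouts of one account would sum to zero. Rounding changes this sum by at most $1/T$ times their total capital. It remains to find $y$ for which the weighted payoffs of buyers and sellers sum to at most zero.

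**Lots:** We process the tree from the root downwards. A node $t$ at depth $i-1$ receives *lots*, each with an amount. Its *goods* are the pairs $(c,v)$ with $c$ a child of $t$. Every lot must be divided among its uses, and every use has a bonus per unit.

- A *sell lot* belongs to a seller $(\theta,v)$. It may sell any good $(c,v)$, with bonus $\theta\iota(c)$. At the root it may also abstain, with bonus $0$.
- A *buy lot* belongs to an active buyer. It has a set of remaining options, all with nodes strictly below $t$. A remaining option 1 or 2, with bid $(t',v,\delta)$, buys $(c,v)$ for the child $c$ towards $t'$. Its bonus is $\delta K$ if $c=t'$, and $0$ otherwise. A remaining option 3 abstains, with bonus equal to the $i$th entry of its value.
- A *fixed lot* belongs to a slot $(\lambda,v)$ below $t$. It buys $(\lambda_i,v)$, with bonus $0$.

The root receives a lot of amount $w_e$ for every seller and active buyer $e$. Initially all three options remain.

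A division is *balanced* if every good is bought and sold in equal amounts. Choose a balanced division of maximum total bonus. This is a minimum-cost flow problem, and we check feasibility below. Duality gives integers $y(c,v)$ such that every lot is assigned only to uses of maximum *profit*. The profit is the bonus plus the price for selling, the bonus minus the price for buying, and the bonus for abstaining. In particular, the profit of a buyer's option is the $i$th entry of its value.

Now pass the lots down. Amounts sold and fixed lots go to the corresponding children. The amount assigned to an option of length exactly $i$ is *settled*. For option 3 it is discarded. For options 1 and 2 it is added to the option's account, whose total is split into fixed lots according to the portfolio.

The amounts assigned to longer options form one new buy lot, if their sum is positive. Its remaining options are all the longer remaining options of maximum profit. Their nodes lie below one child, since their parents lie on one branch. The lot goes to that child.

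At the root, everybody can abstain, so a balanced division exists. At any other node, divide the buy lots as at its parent. For each vertex $v$, the total amounts bought and sold are then equal. Sell lots can serve any child, so a balanced division exists again. At a leaf, only sell lots and fixed lots remain, and they balance for each vertex.

**Payoffs:** Money is settled only on available options. Suppose option $b$ beats option $a$, with the first difference at entry $j$. Before level $j$ they have equal profits, so $b$ remains as long as $a$ does. At level $j$, option $a$ receives nothing and is dropped.

Pay $z(\lambda,v)-q$ per unit bought at a slot, and $q-z(\lambda,v)$ per unit sold. These payments sum to zero. Money settled in an account earns $\bar z-q$ per unit, so each buyer receives at least $w_eg_e$. A seller with $y(t_*,v)>0$ that meets no tie sends its whole amount along its walk. Every other seller earns at least $q-1$ per unit. So each seller also receives at least $w_eg_e$. This proves the inequality.

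**Running Time:** A buyer has at most one buy lot per level, and at most one fixed lot is created per scout. A sell lot splits between children only at a tie. A vertex and two siblings determine at most one tied $\theta$, so a node creates at most $n\Delta^3$ additional sell lots. By the count of traders in Section 3.4, the total number of lots is $L(nh\Delta)^{O(1)}$.

Each flow network is bipartite. One side consists of the lots. The other has $n_1\le n\Delta+1$ nodes: the goods, and a node for abstaining. Consider a bipartite minimum-cost flow problem with integer data, $A$ arcs, and costs of absolute value at most $C$. An optimal integral flow can be found in $A\cdot(n_1\log(C+2))^{O(1)}$ arithmetic operations [1].

Simple paths have at most $2n_1$ arcs. Hence $O(n_1)$ Bellman–Ford rounds give integer dual values of size $O(n_1C)$, which we normalize to $0$ at the abstaining node. Here $C\le PK+H$. Amounts are dyadic and can be scaled to integers, and portfolio splits add $O(\log(LT))$ bits per level. Summing over the nodes gives the time bound. ∎

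### A.3 Certificates and Surpluses

Fix the complete run. Everything in this subsection is chosen afterwards and is used only in the analysis. The signatures below are a form of Rabin progress measures [12, 15].

**The Winning Side:** For $v\in Z^*$ we construct a leaf $\lambda^v$ by descending from the root. At depth $i-1$, the outer variables have been assigned and $v$ lies in the value of the current node. Call this value $Y_i^v$ and assign it to $Y_i$. The stages $X^0=\emptyset$ and $X^{a+1}=\bigcup_c\Phi_c(X^a)$ increase to $Y_i^v$. Let $(a_i,\lambda^v_i)$ be the least pair $(a,c)$ with $v\in\Phi_c(X^a)$. Assign $X_i^v=X^{a_i}$ to $X_i$.

At the end, $v\in f_{\lambda^v}(Y_1^v,X_1^v,\dots,Y_h^v,X_h^v)$. Let $\mathrm{sig}(v)$ be the sequence of the $h$ pairs. All the sets are subsets of $Z^*$, and
$$u\in Y_i^v\Rightarrow\mathrm{sig}(u)|_{i-1}\le\mathrm{sig}(v)|_{i-1},\qquad u\in X_i^v\Rightarrow\mathrm{sig}(u)|_i<\mathrm{sig}(v)|_i.\tag{3}$$
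This follows by induction on $i$. Both $X_i^v$ and $Y_{i+1}^v$ lie in $Y_i^v$. If the first $i-1$ pairs of $u$ and $v$ agree, they use the same stages, and minimality of the $i$th pair of $u$ gives the claim.

Give every nonempty signature prefix a label $\omega\in[0;P]$. Among prefixes that differ only in their last pair, smaller prefixes get strictly larger labels. Define the *demand* and the *surplus* by
$$\mathrm{dem}(v)=K\cdot\big(\omega(\mathrm{sig}(v)|_i)\big)_{i=1}^h,\qquad \sigma_v(y)=\mathrm{dem}(v)-y[\lambda^v,v].$$
We choose the labels so that the following holds.

> (G) Suppose $\mathrm{sig}(u)$ and $\mathrm{sig}(v)$ first differ at position $j$. Let $y$ be a proposal, and let $y'$ be $y$ or a price in its history. Then $\sigma_u(y)$ and $\sigma_v(y')$ differ in entry $j$.

To achieve this, label the at most $n$ extensions of each prefix from largest to smallest. Each time, take the least allowed label above the previous one. Condition (G) forbids at most $n^2T(D+1)$ values at each step, so the labels stay within $[0;P]$.

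**The Losing Side:** For $v\notin Z^*$ and any leaf $\lambda$, descend along $\lambda$. At $t=\lambda_{i-1}$ we have $v\notin\Phi_t$. Let $Y^0=V$, and let $Y^{b+1}$ be $\mu X_i.\bigcup_c\Phi_c$ evaluated at $Y_i=Y^b$. These stages decrease to $\Phi_t$. Let $b=b(t,v)$ be least with $v\notin Y^{b+1}$. Assign $Y_i^{\lambda v}=Y^b$ to $Y_i$ and $X_i^{\lambda v}=Y^{b+1}$ to $X_i$.

By stability, every child of $t$ now has value $X_i^{\lambda v}$. So the descent continues, and it ends with $v\notin f_\lambda(Y_1^{\lambda v},\dots,X_h^{\lambda v})$. It also follows that
$$Z^*\subseteq X_1^{\lambda v}\subseteq\dots\subseteq X_h^{\lambda v},\qquad X_i^{\lambda v}\subseteq Y_i^{\lambda v}.$$
Write $B_i(u)=(b(\lambda_0,u),\dots,b(\lambda_{i-1},u))$. Then
$$u\notin X_i^{\lambda v}\Rightarrow B_i(u)\le B_i(v),\qquad u\notin Y_i^{\lambda v}\Rightarrow B_i(u)<B_i(v).\tag{4}$$
Indeed, the inclusions and induction give $B_{i-1}(u)\le B_{i-1}(v)$. In case of equality, $u$ and $v$ use the same stages.

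Fix $\theta\in[1;M]$ such that $y(c,v)+\theta\iota(c)$ differs between siblings $c$, for every proposal $y$ and vertex $v$. At most $TnhL\Delta<M$ values are excluded. For $v\notin Z^*$ define a vector of length $2h$ by
$$\sigma_{\lambda v}(y)=\big(-b(\lambda_{i-1},v),\ y(\lambda_i,v)+\theta\iota(\lambda_i)\big)_{i=1}^h,$$
and let the surplus be $\sigma_v(y)=\max_\lambda\sigma_{\lambda v}(y)$.

At a proposal, the vectors of two leaves first differ in the price entry where the leaves branch. Hence the walk of the seller $(\theta,v)$ ends at the maximizing leaf. The walk does not depend on the numbers $b(t,v)$.

A *side* is one of the sets $Z^*$ and $V\setminus Z^*$, with its surpluses. The surplus of a slot is strictly decreasing in its price vector on the winning side, and strictly increasing on the losing side.

**Lemma A.1.** *Let $v$ have maximum surplus on its side at a price $x$. If $v\in Z^*$, then $(\lambda^v,v)$ is positive at $x$. If $v\notin Z^*$ and $\sigma_{\lambda v}(x)=\sigma_v(x)$, then $(\lambda,v)$ is not positive at $x$.*

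*Proof.* Let $v\in Z^*$. For every $u\in Z^*$,
$$x[\lambda^u,u]-x[\lambda^v,v]\ge\mathrm{dem}(u)-\mathrm{dem}(v),$$
and the same holds for prefixes. Suppose $\mathrm{sig}(u)<\mathrm{sig}(v)$, with first difference at $j$. Then $\lambda^u_j$ is a child of $\lambda^v_{j-1}$, and the prefix of length $j$ on the right is at least $K\mathbf 1_j$. So $u\in\widehat X_j$. If instead the first $i-1$ pairs agree, then $u\in\widehat Y_i$. By (3), $X_i^v\subseteq\widehat X_i$ and $Y_i^v\subseteq\widehat Y_i$. Monotonicity of the body gives the first claim.

For the second claim we show $\widehat X_i\subseteq X_i^{\lambda v}$ and $\widehat Y_i\subseteq Y_i^{\lambda v}$. We use that interleaving two lexicographic inequalities in the same direction, one of them strict, gives a strict inequality.

Suppose $u\in\widehat X_i\setminus X_i^{\lambda v}$, with witnesses $j$ and $c$. Then $u\notin X_j^{\lambda v}$, so $-B_j(u)\ge-B_j(v)$. We also have $x[c,u]\ge x[\lambda_j,v]+K\mathbf 1_j$. The terms $\theta\iota(\cdot)$ along the two paths agree before position $j$, and differ there by less than $K$. Hence $\sigma_{\lambda'u}(x)>\sigma_{\lambda v}(x)$ for every leaf $\lambda'$ at or below $c$. This contradicts maximality.

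Suppose $u\in\widehat Y_i\setminus Y_i^{\lambda v}$. By the inclusion just proved, $u\notin\widehat X_{i-1}$. So $x[\lambda_{i-1},u]\ge x[\lambda_{i-1},v]$, while $-B_i(u)>-B_i(v)$ by (4). Hence $\sigma_{\lambda u}(x)>\sigma_{\lambda v}(x)$, again a contradiction. ∎

A price *meets* a threshold $\tau$ if all its surpluses on the side under consideration are at most $\tau$. A call *fails at $\tau$* if its returned price does not meet $\tau$.

**Lemma A.2.** *Suppose that, in a probe with proposal $y$, the subcall's price $x$ meets $\sigma_v(y)$. If $v\in Z^*$, then $z(\lambda^v,v)=1$. If $v\notin Z^*$, then $z(\lambda,v)=0$ for the leaf $\lambda$ attaining $\sigma_v(y)$.*

*Proof.* If the slot's surplus is smaller at $x$ than at $y$, the comparison in step 3 gives the claim. Otherwise its two price vectors are equal and it has maximum surplus at $x$. Then Lemma A.1 applies. ∎

**Lemma A.3.** *For $u_1,u_2,u_3\in Z^*$ and $i\in[0;D]$, there is a team of one buyer and two scouts with the following total payoff at each probe of a call of depth $d$.*

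- *If $i>d$, it is $0$.*
- *If $i\le d$, give the three options the surpluses $\sigma_{u_1}(y)$, $\sigma_{u_2}(y)$, $\sigma_{u_3}(y^i)$ and the payments $z(\lambda^{u_1},u_1)-q$, $z(\lambda^{u_2},u_2)-q$, $0$. The total payoff is the least payment of an option of maximum surplus.*

*Proof.* Let $j(a,b)$ be the first position at which $\mathrm{sig}(u_a)$ and $\mathrm{sig}(u_b)$ differ, or $h$ if they are equal. Put $\ell_a=\max_{b\ne a}j(a,b)$, and choose $o$ with $\ell_o$ largest. The two smallest of the three numbers $j(a,b)$ are equal. Hence $\mathrm{sig}(u_a)$ agrees with $\mathrm{sig}(u_o)$ before position $\ell_a$. Define
$$\beta_a=\big(\lambda^{u_a}_{\ell_a},\ u_a,\ \omega(\mathrm{sig}(u_a)|_{\ell_a})-\omega(\mathrm{sig}(u_o)|_{\ell_a})\big).$$
The parents of these nodes lie on the branch to $\lambda^{u_o}$, so $(\beta_1,\beta_2,\beta_3,i)$ is a buyer. For $a=1,2$, add the scout with the account of option $a$ and leaf $\lambda^{u_a}$. If $i>d$, all three payoffs are zero.

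Let $i\le d$. The value of $\beta_a$ is the prefix of length $\ell_a$ of $\sigma_{u_a}-\mathrm{dem}(u_o)$. Options with different signatures differ within their common length, by (G). Options with equal signatures both have length $h$. So the available options are exactly those of maximum surplus.

If only option $a\le2$ is available, the total is $(\bar z-q)+(z(\lambda^{u_a},u_a)-\bar z)$, as required. If only option 3 is available, the total is $0$. If several options are available, they have length $h$. Their portfolios then consist of one leaf, both scouts get $0$, and the buyer gets the stated minimum. ∎

### A.4 Proof of Proposition 3.6

**Admissible Pairs:** Fix a nonempty side. Let $m$ be a probability distribution on it, and let $\tau$ be a threshold. The pair $(m,\tau)$ is *admissible* for a call of depth $d$ if, for every $v$ on the side,
$$m(v)\ge\frac1n\Big(\frac56\Big)^d\Big(\frac32\Big)^{N_v},\qquad N_v=|\{i\in[1;d]\mid\sigma_v(y^i)>\tau\}|.$$

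A call of depth $D$ never fails at the threshold of an admissible pair. Otherwise some slot exceeds $\tau$ at the median, and hence at more than half of $y^1,\dots,y^D$. Its vertex would have $m(v)\ge(25/24)^{D/2}/n>1$.

Now consider a probe with proposal $y$ in a call with an admissible pair $(m,\tau)$. Let $\bar\tau$ be the least of the values $\sigma_v(y)$ such that $m\{u\mid\sigma_u(y)>\bar\tau\}\le2/5$. Then
$$A=\{v\mid\sigma_v(y)\ge\bar\tau\}\quad\text{has}\quad m(A)>2/5.$$
Multiply the masses of the vertices strictly above $\bar\tau$ by $3/2$, and normalize to obtain $m'$. The normalizing divisor lies in $[1,6/5]$. Therefore $m'\le\frac32m$, and $(m',\tau')$ is admissible for the subcall whenever $\tau'\ge\max(\tau,\bar\tau)$.

Call the probe *light* if $\bar\tau\le\tau$, and *heavy* otherwise. Call it *bad* if its subcall fails at $\tau$. A call returns the $(s/100)$th smallest of its subcalls' prices. So if it fails at $\tau$, at least $s/100$ of its probes are bad on the winning side, and at least $99s/100$ are bad on the losing side.

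**Growth of a Multiplier:** Put $\psi_e=\max(0,\ln\rho'_e-29)$ and $\zeta=\eta g_e-\eta^2$. The factor in step 4 is at least $(1+\zeta)\max(1,\eta^2\rho'_e/2)$. Since $\ln(1+\zeta)\ge\zeta-\zeta^2$ and $\ln(2/\eta^2)<29$, a probe adds at least
$$\eta g_e-3\eta^2+\psi_e\tag{5}$$
to $\ln\rho_e$. We shall also use $\kappa r>900$.

**The Losing Side:** Here every surplus starts with $(0,y(t_*,v))$, since the root's variables are unused. Let $\tau_0=(0,\frac12,0,\dots,0)$.

**Lemma A.4.** *Let $(m,\tau)$ be admissible on the losing side, with $\tau\ge\tau_0$. If a call with $s$ probes fails at $\tau$, then $\sum_vm(v)\ln\rho_{(\theta,v)}\ge\kappa s$.*

*Proof.* Use downward induction on the depth; at depth $D$ no such failure occurs. We bound each probe's contribution by (5).

Suppose the subcall fails at some $\tau'\ge\max(\tau,\bar\tau)$. By induction, $\sum_vm(v)\psi_{(\theta,v)}\ge\frac23(\kappa r-29)\ge1$. The probe then contributes more than $0.024\eta$.

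Suppose it fails at no such $\tau'$. If the probe is light, it is not bad, and it contributes at least $\eta(q-1)-3\eta^2\ge-\eta$. If it is heavy, every $v\in A$ has $y(t_*,v)>0$, and its seller gets $q$ by Lemma A.2. The other sellers get at least $q-1$. The contribution is at least
$$\eta(q-1+2/5)-3\eta^2\ge0.024\eta.$$

So every bad probe contributes at least $0.024\eta$, and every probe at least $-\eta$. The total is at least $(0.99\cdot0.024-0.01)\eta s\ge\kappa s$. ∎

**The Winning Side:** For a function $F$ on traders, let $F\langle u,v,p,i\rangle$ be its sum over the team that Lemma A.3 gives for $u,v,p$ and $i$. For $i\le d$ define
$$\Gamma_{d,m,p,i}(F)=\sum_{u,v}m(u)m(v)\Big(F\langle u,v,p,i\rangle+\sum_{j=d+1}^D2^{d+1-j}\sum_{p'}m(p')F\langle u,v,p',j\rangle\Big).$$
This functional has nonnegative coefficients with sum at most 9. The sum over $j$ reserves weight for thresholds that arise in deeper calls. Since $m'\le\frac32m$ and $2(3/2)^3<7$, comparing coefficients gives, for $F\ge0$,
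$$\Gamma_{d+1,m',p,i}(F)\le7\,\Gamma_{d,m,p,i}(F),\tag{6}$$
$$\sum_{p'}m(p')\,\Gamma_{d+1,m',p',d+1}(F)\le7\,\Gamma_{d,m,p,i}(F).\tag{7}$$
In (7), the first terms on the left are covered by the term $j=d+1$ on the right.

**Lemma A.5.** *Consider a call of depth $d$ with $s$ probes. Let $\tau=\sigma_p(y^i)$ with $p\in Z^*$ and $i\le d$, and let $(m,\tau)$ be admissible. If the call fails at $\tau$, then $\Gamma_{d,m,p,i}(\ln\rho)\ge\kappa s$.*

*Proof.* Again use downward induction, and write $\Gamma=\Gamma_{d,m,p,i}$. By (5), a probe contributes at least
$$\eta\Gamma(g)-27\eta^2+\Gamma(\psi).$$
Teams with index above $d$ get zero. So $\Gamma(g)$ is the expected payoff of the team $\langle u,v,p,i\rangle$ for independent $u,v\sim m$. This payoff is always at least $-q$. Whenever the induction hypothesis applies to the subcall with a functional $\Gamma'$, it gives
$$\Gamma'(\psi)\ge\kappa r-9\cdot29\ge7.\tag{8}$$

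*The probe is light and not bad.* The subcall's price meets $\tau$. By Lemma A.2, every vertex with surplus at least $\tau$ at $y$ has feedback 1. Lemma A.3 gives $\Gamma(g)\ge0$, so the contribution is at least $-27\eta^2$.

*The probe is light and bad.* The pair $(m',\tau)$ is admissible for the subcall. By (6) and (8), $\Gamma(\psi)\ge1$. The contribution exceeds $0.014\eta$.

*The probe is heavy.* For every $p'\in A$, the pair $(m',\sigma_{p'}(y))$ is admissible for the subcall, in whose history $y=y^{d+1}$. Let $A_0\subseteq A$ contain those $p'$ at whose threshold the subcall fails. By (7) and (8), $\Gamma(\psi)\ge m(A_0)$.

Vertices of $A\setminus A_0$ have feedback 1 by Lemma A.2. The team therefore gets $1-q$ if at least one of $u,v$ lies in $A$ and neither lies in $A_0$. Hence
$$\Gamma(g)\ge\frac{16}{25}-2m(A_0)-\frac58=0.015-2m(A_0).$$
The contribution is at least $0.015\eta-27\eta^2+(1-2\eta)m(A_0)\ge0.014\eta$.

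So every bad probe contributes at least $0.014\eta$, and every probe at least $-27\eta^2$. The total is at least $(0.00014-27\eta)\eta s\ge\kappa s$. ∎

**The Initial Call:** At depth 0, the uniform distribution on a nonempty side is admissible with every threshold.

Suppose some $v\notin Z^*$ has $x^*(t_*,v)\ge1$. Then the initial call fails at $\tau_0$, and Lemma A.4 gives a seller with $\ln\rho_e\ge\kappa r_0$.

Suppose some $v\in Z^*$ has $x^*(t_*,v)\le0$. Since $y^0\equiv1$, we have $\sigma_v(x^*)>\sigma_v(y^0)$. Lemma A.5, with $p=v$ and $i=0$, gives a trader with $\ln\rho_e\ge\kappa r_0/9$. This proves Proposition 3.6. ∎
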